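\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\vep}{\varepsilon}
\newcommand{\G}{{\cal G}}

\begin{document}

\title{Exact hairy black holes of Higgs--Chern-Simons gravity\\ in all odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the field equations of the simplest Higgs--Chern-Simons gravity in every dimension $d=2n+1$, for the static, torsion-free Ansatz with spherical, planar or hyperbolic symmetry. The exact solutions known so far, in $d=3,5$, leave the geometry undeformed. For every odd $d\geq5$ we find, in closed form, asymptotically AdS black holes on which the frame-vector and scalar fields backreact. They have a regular horizon and a bounded gauge invariant Higgs norm. For a radial frame-vector and a spherical or planar horizon, the only other black holes are stealth configurations on the BTZ-like geometry. This proves, for all odd $d\geq5$, a no-hair property for bounded fields which Radu and Tchrakian observed numerically in $d=5$. We also show that this property fails when the frame-vector has a time component.
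\end{abstract}

\section{Introduction}

Gravity in $2+1$ dimensions can be written as a Chern-Simons (CS) gauge theory \cite{Witten}, and the same construction gives a Chern-Simons gravity (CSG) in each odd dimension \cite{Chamseddine}. These are Lovelock models with fixed coefficients. Their static black holes (BHs) have the BTZ form $-g_{tt}=1/g_{rr}=\ka^2r^2-n_0$ in all dimensions \cite{BTZ,CaiSoh}.

Higgs--Chern-Simons gravity (HCSG) \cite{T17,RT20} arises when the CS density is replaced by one that also contains a Higgs field. In gravitational language, the Higgs multiplet becomes a frame-vector $\phi^a$ and a scalar $\psi$. The basic question is how these fields deform the BHs of CSG.

Radu and Tchrakian studied this question for $d=3$ in Ref.~\cite{RT18}, and for $d=3,5$ in Ref.~\cite{RT21}, where the Lagrangians are given up to $d=7$. All their exact solutions are of {\it stealth} type, meaning that the metric solves the pure CSG equations. In $d=5$ they concluded that even stealth fields are excluded on the BTZ-like BH. They also searched numerically for backreacting $d=5$ solitons and BHs with a radial $\phi^a$ and a bounded $\psi$. None was found, and a proof of non-existence was left open. To our knowledge, backreacting solutions have been obtained only numerically, in $d=3$ and with an added Maxwell field \cite{RT18}. (Hairy BHs are known in CS theories with other field contents and with torsion, see $e.g.$ \cite{ADM}.)

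Here we find the general solution for the static Ansatz of Ref.~\cite{RT21}, for all $n$. The main consequences are as follows.
\begin{itemize}
\item[(i)] In every odd $d\geq5$ there are exact backreacting BHs, Eqs.~(\ref{beta})--(\ref{alg}), with no additional matter. The $d=3$ model also has backreacting BHs, Eq.~(\ref{d3}).
\item[(ii)] The $d=3$ stealth solution of Ref.~\cite{RT21} exists in every odd dimension, and belongs to a family with a free function. This corrects the $d=5$ conclusion of that work.
\item[(iii)] For $d\geq5$ there are no backreacting spherical solitons. If $\phi^a$ is radial and $\psi$ is bounded, a spherical or planar BH has $\phi^a=\psi=0$.
\item[(iv)] If $\phi^a$ has a time component, there are backreacting BHs with $(\phi^a,\psi)$ regular and bounded on and outside the horizon.
\end{itemize}

Section 2 gives the action and the field equations for general $n$. The static equations are solved in Section 3, where (i)--(iv) are derived. Section 4 contains a summary and some open problems.

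\section{The HCSG models for arbitrary $n$}

\subsection{The Lagrangian and the field equations}

We use Lorentzian signature and differential forms, with wedge products understood. Define
\begin{equation}
\bar R^{ab}=R^{ab}+\ka^2e^ae^b,\qquad P^a=D\phi^a-\ka\psi\,e^a,\qquad B=\ka\,\phi_ae^a-d\psi .
\end{equation}
The Lagrangian is
\begin{equation}\label{L}
{\bf L}=\ka\eta^2\int_0^1\!ds\;\vep_{\cdots c}\,(R+s^2\ka^2ee)^n\,e^c+\vep_{\cdots c}\,\bar R^n\,(\psi P^c+\phi^cB),
\end{equation}
where $\ka,\eta>0$ and the dots stand for the indices contracted with the $n$ two-forms. For $n=1,2,3$ these are the models (14)--(16) of Ref.~\cite{RT21} after the continuation (21) there, up to an overall factor and, for $n=3$, a rescaling of $\eta$. As in that work, the spin connection is the Levi-Civita one and the fields to be varied are $(e^a,\phi^a,\psi)$.

One may also treat $\omega^{ab}$ as independent, as in Ref.~\cite{RT18}. We call this the {\it first order theory}. Let $A=(a,*)$ be an $SO(2n,2)$ vector index, with $*$ timelike, and put $A^{ab}=\omega^{ab}$, $A^{a*}=\ka e^a$ and $\Phi^A=(\phi^a,\psi)$. Then $F^{ab}=\bar R^{ab}$, $F^{a*}$ is $\ka$ times the torsion, and
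\[
D\Phi^A=(P^a,-B),\qquad \Phi^2=\phi_a\phi^a-\psi^2 .
\]
The last term of (\ref{L}) is the torsion-free value of $-\vep_{\cdots AB}F^n\Phi^AD\Phi^B$. To vary it, we use $\delta F=D\delta A$, integrate by parts, and apply the linearization of the identity
\[
(2n+2)\,\vep_{\cdots AB}\,M^n\,\Phi^A(M\Phi)^B=-\Phi^2\,\vep_{\cdots}M^{n+1},
\]
which holds for any antisymmetric $M$. The first order equations are then
\begin{equation}\label{cov}
\vep_{AB\cdots}\left[(\eta^2+\Phi^2)F^n-2n\,F^{n-1}D\Phi\,D\Phi\right]=0,\qquad \vep_{A\cdots}F^nD\Phi=0 .
\end{equation}
The case $n=1$ was given in Ref.~\cite{RT18}. At zero torsion the $\omega$-equation, which is the component $AB=ab$, becomes
\begin{equation}\label{omega}
\vep_{ab\cdots c}\,\bar R^{n-1}P^c\,B=0 .
\end{equation}
By the chain rule, a solution of (\ref{L}) that obeys (\ref{omega}) also solves the first order theory. In particular, {\it every solution with $B=0$ solves both theories.}

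\subsection{The connection with Lovelock gravity}

Define the tensor $\G$ by $\vep_{\cdots b}\bar R^ne^a=(2n)!\,\G^a{}_b\,{\rm vol}$. It is the Lovelock tensor of CSG, so it is symmetric and divergence-free, and the CSG equations read $\G=0$. A solution backreacts when $\G\not\equiv0$.

We integrate the term $\psi D\phi^c$ in (\ref{L}) by parts and substitute $\ka\phi=B+d\psi$. Up to a constant factor, the Lagrangian becomes
\begin{equation}\label{Lt}
{\cal L}=C\,{\cal L}_{\rm CSG}+\G^{\mu\nu}\left(B_\mu B_\nu-\partial_\mu\psi\,\partial_\nu\psi-\ka^2\psi^2g_{\mu\nu}\right),\qquad C=\ka^2\eta^2>0 .
\end{equation}
Here $\delta(\sqrt{-g}\,{\cal L}_{\rm CSG})=\frac12\sqrt{-g}\,\G^{\mu\nu}\delta g_{\mu\nu}$, up to a divergence. Thus HCSG belongs to the known class of theories in which a vector or a scalar gradient couples to Lovelock tensors \cite{GengLu,Gao}. The vector $B_\mu$ enters algebraically.

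\section{The solutions}

\subsection{The Ansatz and the reduced equations}

The Ansatz of Ref.~\cite{RT21}, written for general $n$ and with $\si=e^{-\delta}$, is
\begin{equation}\label{ansatz}
ds^2=\frac{dr^2}{N(r)}+r^2d\Sigma^2_{k,2n-1}-\si^2(r)N(r)dt^2,\qquad \phi=f(r)dr+g(r)dt,\qquad\psi=\psi(r).
\end{equation}
The space $\Sigma$ has constant curvature $k=0,\pm1$, with $k=0$ for $d=3$. We consider smooth solutions on an interval $I\subset(0,\infty)$ on which $N>0$ and $\si>0$.

Put $j=n-1$. Terms with a factor $j$ are absent in $d=3$. We introduce a mass function $m(r)$ and three abbreviations,
\begin{equation}
N=\ka^2r^2+k-m,\qquad x=\frac{m'}{2},\qquad y=x-\frac{N\si'}{\si},\qquad Y=y'-(\ka^2r-y)\frac{\si'}{\si}.
\end{equation}
In the static orthonormal frame $\bar R^{ab}=K_{ab}e^ae^b$ (no sum). With $i,l$ tangent to $\Sigma$,
\[
K_{il}=m/r^2,\qquad K_{ri}=x/r,\qquad K_{ti}=y/r,\qquad K_{tr}=Y .
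\]
The tensor $\G$ is diagonal. Each entry is the product of $n$ factors $K$, averaged over the pairings of the other $2n$ indices. Hence
\begin{equation}\label{G}
\G^t{}_t=\frac{m^jx}{r^{2n-1}},\qquad \G^r{}_r=\frac{m^jy}{r^{2n-1}},\qquad
\sum_i\G^i{}_i=\frac{m^jY+2jm^{j-1}xy}{r^{2n-2}}=\frac{(\si m^jy)'-\ka^2rm^j\si'}{\si\, r^{2n-2}} .
\end{equation}
For the remaining fields we use
\begin{gather}
u=\frac{B_t}{\si}=\frac{\ka g}{\si},\qquad v=NB_r=N(\ka f-\psi'),\qquad b=B_\mu B^\mu=\frac{v^2-u^2}{N},\\
q=N\psi'-\ka^2r\psi,\qquad W=C+N\psi'^2-\ka^2\psi^2,\qquad H=W-2q\psi' .
\end{gather}
These definitions imply
\begin{equation}\label{id}
q'=N\psi''+(\ka^2r-2x)\psi'-\ka^2\psi,\qquad W'=2\psi'(q'+x\psi'),\qquad H'=2x\psi'^2-2q\psi'' .
\end{equation}

The CSG term reduces to $\si m^jx$, as one sees by comparing its variation with (\ref{G}). We insert (\ref{G}) in (\ref{Lt}) and integrate the term containing $(\si m^jy)'$ by parts. This gives the reduced Lagrangian
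\begin{equation}\label{Lred}
L=m^j\left[\si x\,(H+b)+\si'\,(q^2-v^2)\right].
\end{equation}
Variation with respect to $u$ and $v$, $\si$, $m$ and $\psi$ gives, in this order,
\begin{gather}
m^jxu=0,\qquad m^jyv=0,\label{Euv}\\
m^jx\,(H+b)=\left[m^j(q^2-v^2)\right]',\label{Es}\\
m^j\left[2\si q\psi''-\si'(W+2q\psi')+\frac{2\si xb}{N}-(\si b)'\right]+2jm^{j-1}\si'(q^2-v^2)=0,\label{Em}\\
(\si m^jyq)'+\ka^2m^j\left[\si x(r\psi'-\psi)-r\si'q\right]=0.\label{Ep}
\end{gather}

These are all the field equations. The Euler-Lagrange tensors are invariant under time translations and the isometries of $\Sigma$, so they are determined by invariant variations, whose boundary terms are purely radial (cf.~\cite{Palais}). Two such variations are missing from (\ref{Lred}). The first is that of the radius of $\Sigma$. Its equation follows from the others by the Noether identity for radial diffeomorphisms. The second is the replacement $dt\to dt+\xi(r)dr$ in the metric and in $\phi$. This is a change of coordinates, so its equation is empty.

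\subsection{Solutions with constant mass function}\label{sec:const}

Let $m$ be constant, so that $N=\ka^2r^2-n_0$ with $n_0=m-k$.

If $m=0$ and $d\geq5$, then $\G=0$ for any $\si$. This is the known degenerate branch of CSG \cite{Zegers}. The only surviving equation is $\si'(q^2-v^2)=0$ in $d=5$, and none survives in $d\geq7$. In particular, {\it arbitrary} $(f,g,\psi)$ solve the equations on AdS$_d$. The solution (36), (37) of Ref.~\cite{RT21} is one such choice.

Now let $m^j\neq0$. Eqs.~(\ref{Euv}), (\ref{Es}) and (\ref{Ep}) give
\begin{equation}
\si'v=0,\qquad v^2=q^2+c_1,\qquad N^{3/2}\si'q=c_3,
\end{equation}
with constants $c_1,c_3$. Eq.~(\ref{Em}) becomes
\begin{equation}\label{Emc}
[\si(H+b)]'+\si'\left(4q\psi'+\frac{2jc_1}{m}\right)=0,\qquad{\rm where}\quad H+b=C+\frac{\ka^2n_0\psi^2+c_1-u^2}{N}.
\end{equation}

For $c_3=0$ we have $\si'q=\si'v=0$, hence $\si'c_1=0$, and $\si(H+b)$ equals a constant $c_2$. The general solution is therefore
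\begin{equation}\label{famA}
v^2=q^2+c_1,\qquad u^2=\ka^2n_0\psi^2+c_1+N\left(C-\frac{c_2}{\si}\right),\qquad \si'q=\si'c_1=0 .
\end{equation}
The functions $\psi$ and $\si$ are restricted only by the last condition and by the requirement that $u$ and $v$ be real and smooth.

Taking $\si=1$ in (\ref{famA}), we obtain stealth fields on the BTZ-like BH, with a free function $\psi(r)$, in every odd dimension. The choice $\psi=c_0r$ makes $v$ constant and $u^2=v^2+{\rm const}\cdot N$. This is the $d=3$ solution (30), (31) of Ref.~\cite{RT21}. Its simplest member is
\begin{equation}\label{stealth}
N=\ka^2r^2-n_0,\qquad\si=1,\qquad\psi=c_0r,\qquad f=c_0/\ka,\qquad g=0 .
\end{equation}

Section 3.2.2 of Ref.~\cite{RT21} excludes such a solution in $d=5$, so an independent check is useful. For (\ref{stealth}) one has $B=0$, while $\bar R^{ab}$ and $P^a$ have legs only along $\Sigma$. Since $\dim\Sigma=2n-1$, every term in (\ref{cov}) vanishes. We do not recover the conditions (40) of Ref.~\cite{RT21}: by (\ref{Lt}), the equations for $\phi^a$ and $\psi$ are linear in $\G$, and so hold identically on this background.

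For $c_3\neq0$ we have $v=0$, and $q$ is a nonzero constant. Then
\begin{equation}\label{famB}
\big(\psi/\sqrt N\big)'=q\,N^{-3/2},\qquad \si'=(c_3/q)\,N^{-3/2},
\end{equation}
and $u^2$ follows from (\ref{Emc}) by a quadrature. Since $\si$ diverges at a zero of $N$, this family contains no BH.\footnote{It contains wormholes. For $n_0,m>0$, take $\si=r/\sqrt N$, $B=0$ and $\psi=c_0r$ with $c_0^2n_0(3+2jn_0/m)=C$. The metric is $d\rho^2+r^2(d\Sigma^2-dt^2)$ with $\ka r=\sqrt{n_0}\cosh\ka\rho$. Metrics of this form with a hyperbolic base were found in pure CSG in Ref.~\cite{DOT}. Here the base may be a sphere.}

\subsection{Nonconstant mass function: an algebraic constraint}\label{sec:constraint}

Let $J\subset I$ be an interval on which $m^jx\neq0$. We show that $B=0$ on $J$, and that the equations imply an algebraic relation between $m$, $q$ and $W$.

By (\ref{Euv}), $u=0$. Suppose that $y=0$ on a subinterval, so that $\si'/\si=x/N$ there. Then (\ref{Ep}) reads $x(m-k)\psi=0$. Since $m$ is strictly monotonic, $\psi=0$. Eqs.~(\ref{Es}) and (\ref{Em}) become
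\[
x(C+b)+(Nb)'+\frac{2jxNb}{m}=0,\qquad x(b-C)-Nb'-\frac{2jxNb}{m}=0 .
\]
Their sum is $2\ka^2rb=0$, and then $xC=0$, a contradiction. So $y\neq0$ on a dense subset of $J$, and (\ref{Euv}) gives $v=0$. Thus
\begin{equation}
g=0,\qquad f=\psi'/\ka\qquad{\rm on}\ J .
\end{equation}

The function $q$ cannot vanish on a subinterval either. If it did, (\ref{Es}) would give $W=0$, and (\ref{id}) would give $\psi'=0$. Then $q=0$ would force $\psi=0$, and so $W=C\neq0$.

On a connected component of $\{q\neq0\}$ in $J$, define $z$ and $\tau$ by
\begin{equation}\label{tau}
z=q/m,\qquad W=2q\,(\tau+jz).
\end{equation}
(The variable $z$ is not needed in $d=3$.) Eqs.~(\ref{Es}) and (\ref{Em}) take the form
\begin{equation}\label{two}
q'=x(\tau-\psi'),\qquad \si\psi''=(\tau+\psi')\,\si' .
\end{equation}
We insert these in the first identity of (\ref{id}), and then differentiate the result:
\begin{equation}\label{star}
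y(\tau+\psi')=\ka^2(r\psi'-\psi),\qquad (\tau+\psi')Y+y\tau'=0 .
\end{equation}
Eq.~(\ref{Ep}) is $yq'+qY+2jzxy+\ka^2x(r\psi'-\psi)=0$. By (\ref{two}) and (\ref{star}), it is equivalent to
\begin{equation}\label{three}
qY=-2xy\,(\tau+jz).
\end{equation}
Eliminating $Y$, and using $y\neq0$ on a dense set, we find
\begin{equation}\label{t1}
q\tau'=2x(\tau+\psi')(\tau+jz).
\end{equation}

A second expression for $\tau'$ comes from its definition. By (\ref{id}) and (\ref{two}),
\begin{equation}\label{Wz}
W'=2x\tau\psi',\qquad mz'=x(\tau-\psi'-2z),
\end{equation}
so the derivative of (\ref{tau}) is
\begin{equation}\label{t2}
q\tau'=x\left[\tau\psi'-(\tau-\psi')(\tau+2jz)+2jz^2\right].
\end{equation}
When (\ref{t2}) is subtracted from (\ref{t1}), all terms containing $\psi'$ cancel. What remains is
\begin{equation}\label{quad}
3\tau^2+4j\,\tau z-2j\,z^2=0 .
\end{equation}
This relation allows the system to be integrated.

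\subsection{The $d=3$ case}

For $j=0$, Eq.~(\ref{quad}) gives $\tau=0$, and so $W=0$ on $J$. By (\ref{two}), $\psi'/\si$ is constant. This constant is nonzero, since otherwise (\ref{star}) would give $\psi=0$ and $W=C$. In terms of the proper distance $d\rho=dr/\sqrt N$, and after rescaling $t$, the solution is
\begin{equation}\label{d3}
ds^2=d\rho^2+r^2(\rho)\,d\varphi^2-\sinh^2(\ka\rho)\,dt^2,\qquad\psi=\pm\eta\cosh\ka\rho,\qquad\phi=d\psi/\ka .
\end{equation}
The function $r(\rho)$ is arbitrary. Indeed $W=Y=0$ for any $r(\rho)$, so (\ref{two}) and (\ref{three}) hold.

Take $r(\rho)$ smooth, even and positive, and proportional to $\cosh\ka\rho$ at large $\rho$. Then (\ref{d3}) is a BH with a regular horizon at $\rho=0$ and with BTZ asymptotics. It backreacts wherever $d^2r/d\rho^2\neq\ka^2r$. These solutions have $\Phi^2=-\eta^2$. They are an exception to the uniqueness of the stealth BH suggested in Ref.~\cite{RT18}.

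\subsection{The $d\geq5$ case}

\subsubsection{An exact backreacting solution}

Let $\beta$ be a root of $(3\beta+2)^2+2j(2\beta+1)=0$, that is,
\begin{equation}\label{beta}
\beta=\beta_\pm=\frac{-2(n+2)\pm\sqrt{2(n-1)(2n+1)}}{9}.
\end{equation}
In $d=5$, $\beta_\pm=(-8\pm\sqrt{10})/9$. The signs of the quadratic at $-1$, $-\frac23$ and $-\frac12$ show that $\beta_-<-1$ and $-\frac23<\beta_+<-\frac12$ for all $n\geq2$.

{\it Every solution with nonconstant $m$ is given, on the whole of $I$, by}
\begin{equation}\label{sol}
N=\ka^2r^2+k-m,\quad\ \si=\si_0|m|^{\frac{\beta^2}{4\beta+2}},\quad\ \psi=c\,|m|^\beta\,\frac{\beta N-m}{\ka^2r},\quad\ f=\frac{c\beta}{\ka}|m|^\beta,\quad\ g=0,
\end{equation}
{\it where $\si_0>0$ and $c\neq0$ are constants, and $m(r)$ is determined by}
\begin{equation}\label{alg}
\frac{\left[(1+\beta)m-\beta k\right]^2}{\ka^2r^2}=U(m)\equiv\frac{\ka^2\eta^2}{c^2}\,|m|^{-2\beta}+\frac{2\beta^2(\beta+1)}{2\beta+1}\,m-\beta^2k .
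\end{equation}
With $m$ as the radial coordinate, all fields are elementary functions.

To derive this, we use the abbreviations
\begin{equation}
\lambda=2(3\beta+2+j)=\frac{\beta(3\beta+2)}{2\beta+1},\qquad T=(1+\beta)m-\beta k,\qquad\Delta=\beta^2N-(2\beta+1)m .
\end{equation}
Let $J$ be a maximal interval on which $mx\neq0$, and work on a component of $\{q\neq0\}$ in $J$. By (\ref{quad}), the continuous function $\tau/z$ can take only the two values $3\beta_\pm+2$. So $\tau=(3\beta+2)z$ with $\beta$ fixed. Eqs.~(\ref{t1}) and (\ref{Wz}) now give
\[
(3\beta+2)(3\beta z-\psi')=\lambda\left[(3\beta+2)z+\psi'\right],
\]
which simplifies to $(3\beta+1)(\psi'-\beta z)=0$. Using (\ref{Wz}) and (\ref{two}) again, we obtain
\begin{equation}
\psi'=\beta z,\qquad \frac{z'}{z}=\beta\,\frac{m'}{m},\qquad\frac{\si'}{\si}=\frac{\beta^2}{4\beta+2}\,\frac{m'}{m}.
\end{equation}
Hence $z=c|m|^\beta$. It follows that $q=mz$ cannot tend to zero inside $J$, so the component is all of $J$. Solving $q=mz$ for $\psi$ gives (\ref{sol}). The relation (\ref{tau}) becomes $W=\lambda mz^2$, which is (\ref{alg}).

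Suppose that $J$ has an endpoint $r_1$ inside $I$. The exponent of $|m|$ in $\si$ is negative, so $m(r_1)\neq0$. The function $T^2/U$ is then meromorphic near $m(r_1)$. It has the finite limit $\ka^2r_1^2$ there, and so it is analytic. Differentiating $\ka^2r^2=T^2/U$ shows that $m'(r_1)\neq0$, contrary to the maximality of $J$. Thus $J=I$.

It remains to check that these expressions do solve the field equations. Differentiating the formula for $\psi$ in (\ref{sol}) gives
\[
\ka^2r(\psi'-\beta z)=z\left(\frac Tr+\frac{\Delta\,m'}{m}\right),
\]
so $\psi'=\beta z$ is equivalent to
\begin{equation}\label{ode}
r\,\Delta\,m'=-m\,T .
\end{equation}
Take any nowhere vanishing solution of (\ref{ode}). Define the fields by (\ref{sol}), and set $z=c|m|^\beta$ and $\tau=(3\beta+2)z$. Then $q=mz$, and (\ref{two}) and (\ref{t1}) follow by substitution. Moreover,
\[
W'=2x\tau\psi'=2\beta(3\beta+2)xz^2=(\lambda mz^2)' .
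\]
So (\ref{alg}) is a first integral of (\ref{ode}). If it holds at one point, then (\ref{tau}) holds everywhere. Finally $\tau+\psi'=(4\beta+2)z\neq0$, so (\ref{star}) and (\ref{t1}) imply (\ref{three}). All the field equations are therefore satisfied. Since $B=0$, so are those of the first order theory.

Together with Section \ref{sec:const}, this gives the general solution for the Ansatz (\ref{ansatz}).

\subsubsection{Hairy black holes}\label{sec:bh}

{\it The solution (\ref{sol}), (\ref{alg}) describes an asymptotically AdS BH, with a regular horizon at $r=r_H>0$, in each of the following cases:}
\begin{equation}\label{range}
\begin{array}{lll}
\beta=\beta_+,\quad&k=0,1,\quad& {\rm any}\ r_H;\\[2pt]
\beta=\beta_+,&k=-1,&\ka^2r_H^2>1/(1+\beta);\\[2pt]
\beta=\beta_-,&k=1,&\ka^2r_H^2<-1/(1+\lambda).
\end{array}
\end{equation}

At the horizon, $N=0$ means $m=m_H\equiv\ka^2r_H^2+k$. This is positive in all three cases. Eq.~(\ref{alg}) then fixes
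\begin{equation}\label{c}
c^2=\frac{\ka^4\eta^2\,r_H^2\;m_H^{-2\beta-1}}{m_H+\lambda\ka^2r_H^2}\,.
\end{equation}
For $\beta_+$ we have $\lambda>0$, so $c$ is real. For $\beta_-$ we have
\[
1+\lambda=\frac{(3\beta+1)(\beta+1)}{2\beta+1}<1+\beta<0,
\]
so, given $m_H>0$, $c$ is real exactly in the third case of (\ref{range}). In all three cases
\[
T(r_H)=(1+\beta)\ka^2r_H^2+k>0,\qquad\Delta(r_H)=-(2\beta+1)m_H>0 .
\]

Eq.~(\ref{ode}) is thus regular at the horizon, and has a unique analytic solution through $(r_H,m_H)$. In the ingoing coordinate $dV=dt+dr/(\si N)$, the metric is $-\si^2NdV^2+2\si\,dVdr+r^2d\Sigma^2$. It is analytic across $r_H$, and so are $\psi$ and $\phi=d\psi/\ka$.

We now continue the solution outwards. As long as $\Delta>0$, Eq.~(\ref{ode}) makes $m'$ proportional to $m$ and $T'$ proportional to $T$. So $m$ and $T$ remain positive, and $m'<0$. Consequently, for $r>r_H$,
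\begin{equation}
0<m<m_H,\qquad N>\ka^2(r^2-r_H^2),\qquad\Delta>\beta^2\ka^2(r^2-r_H^2),\qquad
\left|\frac{m'}{m}\right|\leq\frac{\rm const}{r(r^2-r_H^2)} .
\end{equation}
These bounds show that the solution exists for all $r>r_H$ and has no further horizon. The last one is integrable at infinity, so $m$ tends to a limit $m_\infty>0$, which is a zero of $U$. We choose $\si_0$ so that $\si(\infty)=1$. Then, at large $r$,
\begin{equation}\label{asy}
N=\ka^2r^2+k-m_\infty+O(r^{-2}),\qquad\si=1+O(r^{-2}),\qquad\psi=c\beta m_\infty^\beta\,r+O(r^{-1}).
\end{equation}
The metric therefore has the same asymptotics as the BHs of CSG, which completes the proof.

The horizon is nondegenerate, with Hawking temperature
\begin{equation}
T_{\rm Hawking}=\frac{\si N'}{4\pi}\bigg|_{r_H}=\left(\frac{m_H}{m_\infty}\right)^{\frac{\beta^2}{4\beta+2}}\frac{(3\beta+1)\ka^2r_H^2-k}{4\pi(2\beta+1)\,r_H}>0 .
\end{equation}
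By (\ref{G}), $\G^t{}_t\neq0$ on and outside the horizon. Since $\vep_{AB\cdots}F^n$ is gauge covariant, these BHs are not $SO(2n,2)$ gauge transforms of CSG solutions. The hair is secondary, because (\ref{c}) fixes $c$ up to a sign.

The component $\psi$ grows linearly, as it does for the stealth solution (\ref{stealth}). However, the gauge invariant norm of the Higgs field,
\begin{equation}
\Phi^2=\frac{W-C}{\ka^2}=-\eta^2+\frac{\lambda c^2}{\ka^2}\,m^{2\beta+1},
\end{equation}
is bounded from the horizon to infinity.

\subsubsection{Uniqueness and the no-hair property}

{\it There are no backreacting spherical solitons, whatever $(f,g,\psi)$ may be.} A regular origin requires $k=1$, $N(0)=1$ and a finite $\si(0)$. Thus $m\to0$ as $r\to0$. If $m$ were not constant, $\si$ would diverge by (\ref{sol}). Hence $m\equiv0$ and $\G\equiv0$.

\medskip
Next consider BHs with $k=0,1$ in the truncation $g=0$, which is the one studied numerically in Ref.~\cite{RT21}. We assume that $N,\si,f,\psi$ are smooth on $[r_H,\infty)$, with $\si>0$, $N(r_H)=0$, and $N>0$ for $r>r_H$. No condition is imposed at infinity.

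{\it Every such BH is either the stealth solution (\ref{stealth}) or one of the hairy BHs (\ref{range}). If $\psi=o(r)$ at infinity, and in particular if $\psi$ is bounded, then $\phi^a=\psi=0$.}

First let $m$ be nonconstant. Then (\ref{sol}), (\ref{alg}) and (\ref{ode}) hold outside the horizon. Since $m_H>0$, they hold at $r_H$ by continuity. The reality of $c$ restricts the parameters to (\ref{range}), and the solution is that of Section \ref{sec:bh}.

Now let $m$ be constant. Then $m=m_H>0$ and $n_0=\ka^2r_H^2>0$. The family (\ref{famB}) has no regular horizon, so (\ref{famA}) holds with $u=0$:
\begin{equation}\label{u0}
\ka^2n_0\psi^2+c_1+N(C-c_2/\si)=0 .
\end{equation}
On an interval with $\si'\neq0$ we would have $c_1=q=0$, so that $\psi^2/N$ would be constant. Eq.~(\ref{u0}) would then make $c_2/\si$ a positive constant, which contradicts $\si'\neq0$. So $\si$ is constant, and we scale it to $1$.

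Eq.~(\ref{u0}) now gives $\psi^2=\alpha_0+\alpha_1r^2$, with constants $\alpha_0,\alpha_1$, and $c_1=-\ka^2n_0\psi_H^2$, where $\psi_H=\psi(r_H)$. If $\psi_H=0$, then $(\psi^2)'$ also vanishes at $r_H$, and so $\psi=v=0$. If $\psi_H\neq0$, we use
\[
\psi q=-\ka^2r\psi_H^2,\qquad\psi^2v^2=\psi^2(q^2+c_1)=\ka^2\psi_H^2\,\alpha_0N .
\]
Since $v=N(\ka f-\psi')=O(N)$ at the horizon, $\alpha_0$ must vanish. In both cases we arrive at (\ref{stealth}).

Finally, by (\ref{stealth}) and (\ref{asy}), $\psi/r$ has a nonzero limit at infinity unless $\phi^a=\psi=0$. This proves the second statement.

\subsubsection{Bounded hair with $g\neq0$}

The assumption $g=0$ cannot be dropped. In (\ref{famA}) take $n_0>0$, $m\neq0$, $\psi=c_1=0$, $c_2=C$ and $u=Nw(r)$. This gives
\begin{equation}\label{bounded}
N=\ka^2r^2-n_0,\qquad\si=\frac{1}{1-Nw^2/C},\qquad\phi=\frac{w}{\ka}\,\si N\,dt=\frac{w}{\ka}\,(\si N\,dV-dr),\qquad\psi=0,
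\end{equation}
for any smooth $w$ with $Nw^2<C$. For example, let $w=\epsilon/r^3$ with a small $\epsilon\neq0$. Then all fields are analytic on and outside the horizon, $\phi$ decays at infinity, and $\si=1+O(r^{-4})$. The solution backreacts, because $\G^r{}_r=-m^jN\si'/(\si r^{2n-1})$.

Bounded hair also exists in the first order theory. Keep $n_0>0$ and $m\neq0$, and take $c_1=c_2=0$ and $v=-q$ in (\ref{famA}):
\begin{equation}\label{bounded2}
f=\frac{\ka r\psi}{N},\qquad g=\si\sqrt{n_0\psi^2+\eta^2N},\qquad\si'q=0 .
\end{equation}
Put $\chi=\psi/\sqrt N$ and $S=\sqrt{\eta^2+n_0\chi^2}$. In the frame $e^0=\si\sqrt N\,dt$, $e^1=dr/\sqrt N$, the components $P^i$ along $\Sigma$ vanish, and
\[
P^0=\ka\si\chi(n_0-ry)\,dt-S'dr,\qquad P^1=\ka r\chi'dr-\si S(\ka^2r-y)\,dt,\qquad B=\sqrt N\,(\ka\si S\,dt-\chi'dr).
\]
The condition $\si'q=0$ says that at each point $y=0$ or $\chi'=0$. In either case $P^0$ and $P^1$ are multiples of $B$, so (\ref{omega}) holds.

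Now choose $\psi\geq0$ with $\psi(r_H)>0$ and with $\psi=0$ beyond some radius. Let $\si$ differ from $1$ only in a bounded shell beyond that radius. The solution backreacts in the shell, and both $\psi$ and $\phi_a\phi^a=\psi^2-\eta^2$ are bounded. It is smooth on the future horizon, since
\[
\phi=g\,dV+\frac{\psi^2-\eta^2}{\ka r\psi+g/\si}\,dr .
\]
Both (\ref{bounded}) and (\ref{bounded2}) are solutions in $d=3$ as well.

\section{Conclusions}

We have integrated the simplest HCSG model for the static Ansatz (\ref{ansatz}) in all odd dimensions. For $d\geq5$ the solutions fall into two classes. If the mass function is constant, the equations are degenerate and admit free functions. If it is not, the constraint (\ref{quad}) leads to the closed form solution (\ref{sol}), (\ref{alg}). This contains hairy BHs with spherical, planar and hyperbolic horizons, which also solve the equations with an independent spin connection.

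Ref.~\cite{RT21} asked whether $(\phi^a,\psi)$ can backreact while remaining finite everywhere. For $d\geq5$ the answer is no for spherical solitons, and no for spherical or planar BHs with $g=0$, in agreement with the numerical evidence reported there. It is yes for BHs with $g\neq0$. It is also yes for $g=0$ if finiteness is required of the gauge invariant $\Phi^2$. The BHs (\ref{range}) have $\psi\sim r$, and so lie outside the boundary condition $\psi\to{\rm const}$ of that numerical search.

We have not studied the conserved charges, the stability or the interior of the new BHs. Solutions with torsion, and the conjecture of Ref.~\cite{RT21} on BHs with a Maxwell field in $d>3$, also remain open. The reduced Lagrangian (\ref{Lred}) provides a starting point for the latter problem.

\begin{small}
\begin{thebibliography}{99}
\bibitem{Witten} A.~Ach\'ucarro and P.~K.~Townsend, Phys.\ Lett.\ B {\bf 180} (1986) 89; E.~Witten, Nucl.\ Phys.\ B {\bf 311} (1988) 46.
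\bibitem{Chamseddine} A.~H.~Chamseddine, Phys.\ Lett.\ B {\bf 233} (1989) 291; Nucl.\ Phys.\ B {\bf 346} (1990) 213.
\bibitem{BTZ} M.~Ba\~nados, C.~Teitelboim and J.~Zanelli, Phys.\ Rev.\ Lett.\ {\bf 69} (1992) 1849; Phys.\ Rev.\ D {\bf 49} (1994) 975.
\bibitem{CaiSoh} R.~G.~Cai and K.~S.~Soh, Phys.\ Rev.\ D {\bf 59} (1999) 044013 [gr-qc/9808067].
\bibitem{T17} D.~H.~Tchrakian, arXiv:1712.05190.
\bibitem{RT20} E.~Radu and D.~H.~Tchrakian, Phys.\ Part.\ Nucl.\ Lett.\ {\bf 17} (2020) 753.
\bibitem{RT18} E.~Radu and D.~H.~Tchrakian, Class.\ Quant.\ Grav.\ {\bf 35} (2018) 175012 [arXiv:1804.09902].
\bibitem{RT21} E.~Radu and D.~H.~Tchrakian, ``Higgs--Chern-Simons gravity models in $d=2n+1$ dimensions,'' arXiv:2111.04159.
\bibitem{ADM} L.~Andrianopoli, D.~Djordjevi\'c and O.~Miskovic, arXiv:2604.11894.
\bibitem{GengLu} W.~J.~Geng and H.~L\"u, Phys.\ Rev.\ D {\bf 93} (2016) 044035 [arXiv:1511.03681].
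\bibitem{Gao} C.~Gao, ``Extending Horndeski theories into Lovelock gravity,'' arXiv:1804.03535.
\bibitem{Palais} R.~S.~Palais, Commun.\ Math.\ Phys.\ {\bf 69} (1979) 19.
\bibitem{Zegers} C.~Charmousis and J.~F.~Dufaux, Class.\ Quant.\ Grav.\ {\bf 19} (2002) 4671; R.~Zegers, J.\ Math.\ Phys.\ {\bf 46} (2005) 072502 [gr-qc/0505016].
\bibitem{DOT} G.~Dotti, J.~Oliva and R.~Troncoso, Phys.\ Rev.\ D {\bf 75} (2007) 024002 [hep-th/0607062].
\end{thebibliography}
\end{small}

\end{document}
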